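\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sta}{\mathsf}
\newcommand{\stC}{\mathsf C}
\newcommand{\stF}{\mathsf F}
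\newcommand{\stL}{\mathsf L}
\newcommand{\stV}{\mathsf V}
\newcommand{\stX}{\mathsf X}
\newcommand{\stY}{\mathsf Y}
\newcommand{\MMM}{\mathsf M}
\newcommand{\MMMbar}{\overline{\mathsf M}}
\newcommand{\pmmu}{\boldsymbol\mu}
\newcommand{\wt}{\widetilde}
\newcommand{\rA}{\mathrm A}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}
\newcommand{\ST}{\mathrm{ST}}

\begin{document}
\title{\textbf{Twisted curves with arbitrary singularities\\ and their $r$-spin structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An $r$-spin structure on a curve is an $r$th root of its dualizing sheaf. Over $\MMM_g$ these roots form a finite torsor. Chiodo showed that the torsor extends to stable curves once the nodes are given suitable cyclic stabilizers, and he determined the suitable ones. His theorem and its later extensions concern nodal curves.

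We remove this hypothesis. For smoothable stack-theoretic curves with arbitrary reduced singularities, we give a necessary and sufficient numerical condition for the $r$th roots of a line bundle to form a finite torsor. We then show that every modular compactification of $\MMM_{g,n}$ has a proper twisted form on which the condition holds, and that there is a minimal one. Finally, for complex curves which are local complete intersections, we determine when the canonical twisted form is finite over the untwisted stack and when, in that case, its normalization is smooth. The answer involves the Weyl groups for $r=2$ and three complex reflection groups for $r=3$.
\end{abstract}

\section{Introduction}
Fix an integer $r\ge2$. An $r$-spin structure on a Gorenstein curve is a line bundle $L$ together with an isomorphism $L^{\otimes r}\to\omega$. We study the moduli of these objects, and of the roots of other line bundles, when the curve may have any reduced singularities.

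Unless stated otherwise, the base is $\Spec\ZZ[1/r]$ and $2g-2+n>0$.

\subsection{Nodal curves: the torsor extends}
On a smooth curve of genus $g$, a line bundle whose degree is divisible by $r$ has $r^{2g}$ $r$th roots. In families they form a finite torsor under the group of $r$-torsion line bundles. The compactifications over $\MMMbar_g$ constructed in \cite{Ja}, \cite{AJ} and \cite{CCC} do not keep this structure.

Chiodo \cite{Ch} restored it by means of the twisted curves of Abramovich and Vistoli \cite{AV}, \cite{Ol}. Let $\MMM_g(\vec l\,)$ be the stack of stable curves with a cyclic stabilizer of order $l_i$ at each node of type $i$. It is smooth, and it is finite and flat over $\MMMbar_g$. His main theorem \cite[Thm.~4.2.3]{Ch} states that, for $(2g-2)k\in r\ZZ$, the $r$th roots of $\omega^{\otimes k}$ form a finite torsor over $\MMM_g(\vec l\,)$ if and only if
\begin{equation}\label{eq:chiodo}
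r\mid l_0\qquad\text{and}\qquad r\mid(2i-1)kl_i\quad\text{for }i>0 .
\end{equation}
Holmes and Orecchia \cite{HO} later extended the torsor for any line bundle on any family of nodal curves. They use logarithmic geometry, do not invert $r$, and need a smaller root stack of the base. Other moduli stacks of twisted curves are introduced in \cite{HFIS}. In all these works the curves are nodal.

\subsection{Other singularities: cyclic stabilizers do not suffice}
Let $\stV_{g,n}$ be the stack of all smoothable reduced $n$-pointed curves of genus $g$. Following Smyth \cite{Sm1}, a \emph{modular compactification} of $\MMM_{g,n}$ is a proper open substack of $\stV_{g,n}$. Examples are Schubert's stack of pseudostable curves \cite{Sc} and the stacks of \cite{Sm2}. Every smoothable curve singularity occurs on some modular compactification \cite[\S1.2]{Sm1}. The nodal constructions fail at the first new singularity.

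\begin{exa}
An integral curve whose only singularity is a cusp has $r^{2g-2}$ $r$-torsion line bundles. A cyclic stabilizer at the cusp multiplies this number by at most $r$. Moreover, over the versal deformation, the local monodromy of the $r$-torsion is the nonabelian group $\mathrm{SL}_2(\ZZ/r\ZZ)$. So the $r$-torsion does not extend to a finite \'etale cover of any root stack along the discriminant.
\end{exa}

\subsection{The torsor of roots on orbicurves}
We allow any tame stabilizers at the singular points, and call the resulting stacks \emph{orbicurves}. For a nonempty open substack $\stX\subset\stV_{g,n}$, let $\wt\stX$ be the stack of smoothable orbicurves whose coarse space lies in $\stX$. A \emph{twisted form} of $\stX$ is a nonempty open substack of $\wt\stX$ which is proper over $\stX$. The twisted forms of $\MMMbar_g$ are the stacks $\MMM_g(\vec l\,)$.

Let $\stC$ be an orbicurve with coarse space $C$, and let $x\in C$ be a singular point. Write $G_x$ for its stabilizer, $\mu_x$ for its Milnor number, and $c_x$ for the number of connected components of $C\setminus\{x\}$. A character $\chi$ of $G_x$ has an age $\alpha_p(\chi)\in\QQ/\ZZ$ along each branch $p$ at $x$ (see \ref{notn:age}). For a line bundle $\stF$ on $\stC$, with character $\stF_x$ at $x$, let $n_x(\stF)$ be the number of characters $\chi$ of $G_x$ such that
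\begin{equation}\label{eq:nx}
\chi^r=\stF_x\qquad\text{and}\qquad\sum_{p\in Z}\alpha_p(\chi)\equiv\frac{\deg_Z\stF}{r}\mod\ZZ
\end{equation}
for every connected component $Z$ of $C\setminus\{x\}$. The sum runs over the branches at $x$ lying on $Z$.

\medskip
\noindent{\bf\ref{thm:crit} Theorem.} {\it
Let $\stY$ be an open substack of $\wt\stX$, and let $\stF$ be a line bundle on its universal orbicurve, of relative degree divisible by $r$. The $r$th roots of $\stF$ form a finite torsor over $\stY$ if and only if
$$n_x(\stF)=r^{\mu_x-c_x+1}$$
at every singular point $x$ of every orbicurve in $\stY$.}
\medskip

For nodes and $\stF=\omega^{\otimes k}$, this is \eqref{eq:chiodo}. Our second result says that the condition can always be met by a proper stack. We call a smoothable orbicurve \emph{$r$-stable} if $G_x\cong(\ZZ/r\ZZ)^{\mu_x}$ at every singular point.

\medskip
\noindent{\bf\ref{thm:main} Theorem.} {\it
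Let $\stX$ be any nonempty open substack of $\stV_{g,n}$, for instance any modular compactification of $\MMM_{g,n}$. Let $F$ be a line bundle on its universal curve, of relative degree divisible by $r$.
\begin{enumerate}
\item[I.] The $r$-stable orbicurves form a twisted form $\stX(r)$ of $\stX$, and the $r$th roots of $F$ form a finite torsor over it. In particular, if the curves of $\stX$ are Gorenstein and $2g-2\in r\ZZ$, the $r$-spin structures form a finite torsor over $\stX(r)$.
\item[II.] There is a twisted form $\stX(F,r)$ such that the $r$th roots of $F$ form a finite torsor over a twisted form $\stY$ if and only if $\stY$ dominates $\stX(F,r)$.
\end{enumerate}}

\subsection{Finiteness and smoothness: a classification}
Two properties of $\MMM_g(\vec l\,)$ are missing from Theorem \ref{thm:main}: finiteness over the untwisted stack, and smoothness. Both fail in general. For local complete intersections, where the untwisted stack is itself smooth, we find exactly how far they extend together.

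\medskip
\noindent{\bf\ref{thm:class} Theorem.} {\it
Over $\CC$, let $C$ be a curve of $\stX$ which is a local complete intersection, with markings at smooth points.
\begin{enumerate}
\item[I.] The morphism $\stX(r)\to\stX$ is finite near $C$ if and only if every singularity of $C$ is of type
$$\rA_k,\rD_k,\rE_6,\rE_7,\rE_8\quad(r=2),\qquad\rA_1,\rA_2,\rA_3,\rA_4\quad(r=3),\qquad\rA_1,\rA_2\quad(r\ge4).$$
\item[II.] In that case the normalization of $\stX(r)$ is flat over $\stX$ near $C$. It is smooth there if and only if $C$ has no singularity of type
$$\rE_8\quad(r=2),\qquad\rA_4\quad(r=3),\qquad\rA_2\quad(r\ge4).$$
\end{enumerate}}

All the local pictures are listed in Proposition \ref{pro:table}. We add three comments.

\smallskip
\noindent\textbf{The Hassett--Keel program.} The stacks $\MMMbar_g(\alpha)$ of \cite{AFSW} parametrize curves with singularities $\rA_1,\dots,\rA_4$. Each of them therefore has a smooth, finite and flat modification over which theta characteristics form a finite torsor of line bundles on orbicurves. The same holds for $3$-spin structures when $\alpha>2/3$.

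\smallskip
\noindent\textbf{The hypotheses.} For integral curves, no other twisted form carrying the torsor enlarges the list in (I), by Corollary \ref{cor:any}. The list is not valid for all Gorenstein curves, by Proposition \ref{pro:gor}. In contrast with the nodal case, it is necessary to invert $r$, by Remark \ref{rem:char}.

\smallskip
\noindent\textbf{What is left open.} We do not enumerate all twisted forms of a given $\stX$, as \cite[Thm.~4.1.4]{Ch} does for $\MMMbar_g$. We do not study the singularities of $\stX(r)$ along fibres of positive dimension, and we prove Theorem \ref{thm:class} only over $\CC$.

\subsection{Structure of the paper}
Section \ref{sect:term} sets up the terminology and two lemmas on smoothings. In Section \ref{sect:funct} we count the roots of a line bundle on a smoothable orbicurve. Theorems \ref{thm:crit} and \ref{thm:main} are proved in Section \ref{sect:stab}, and Theorem \ref{thm:class} in Section \ref{sect:class}.

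\section{Terminology and preliminaries}\label{sect:term}
Sections \ref{sect:term}--\ref{sect:stab} hold, with the same proofs, over a field in which $r$ is invertible. Our reference for stacks is \cite{LM}. As in \cite{Ch}, a morphism of stacks is called \emph{finite} if it is proper and quasi-finite; it need not be representable.

\subsection{Reduced curves}
A \emph{curve} over a scheme $S$ is a flat, proper and finitely presented algebraic space over $S$ whose geometric fibres are reduced, connected and of dimension one. Curves of arithmetic genus $g$ with $n$ sections form an algebraic stack, locally of finite type \cite[App.~B]{Sm1}. The stack $\stV_{g,n}$ is the closure of $\MMM_{g,n}$ in it, with the reduced structure.

Let $C$ be a curve over an algebraically closed field $k$. For a singular point $x$ with $b_x$ branches and delta invariant $\delta_x$, set
$$g_x=\delta_x-b_x+1,\qquad\mu_x=2\delta_x-b_x+1=2g_x+b_x-1.$$
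Over $\CC$, the Milnor fibre of any smoothing of $x$ is connected and has first Betti number $\mu_x$ \cite{BG}.

The \emph{dual graph} $\Lambda$ has a vertex for each irreducible component $v$, a vertex for each singular point $x$, and an edge for each branch $p$ of a singular point. We write $p\in v$ and $p\in x$ for the two ends of $p$. Let $g_v$ be the geometric genus of $v$. The group $\Pic^0C$ of line bundles of multidegree zero is an extension of the Jacobian of the normalization by the product of a torus of dimension $b_1(\Lambda)$ and a unipotent group of dimension $\sum g_x$. So it is $r$-divisible, and
\begin{equation}\label{eq:genus}
g=\textstyle\sum_vg_v+b_1(\Lambda)+\sum_xg_x,\qquad\#(\Pic C)_r=r^{2\sum g_v+b_1(\Lambda)},
\end{equation}
where $(\Pic C)_r$ is the $r$-torsion subgroup.

\subsection{Orbicurves}
\begin{defn}
An \emph{orbicurve} over $S$ is a flat, proper, finitely presented and tame Deligne--Mumford stack $\stC\to S$ whose geometric fibres are reduced, connected, of dimension one, and contain a dense open subscheme.
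\end{defn}

We write $\pi\colon\stC\to C$ for the coarse space. By tameness, $\pi_*$ is exact, commutes with base change and preserves flatness over $S$ \cite{AOV}; in particular $C\to S$ is a curve. Over the strict henselization of $C$ at a point $x$, the stack $\stC$ is a quotient $[D/G_x]$, with $D$ local and finite over that henselization. We call this the \emph{local picture} at $x$.

Bragg, Olsson and Webb prove that flat, proper and tame stacks whose geometric fibres are connected, of dimension one, and contain a dense open subscheme form an algebraic stack \cite{BOW}. Orbicurves form an open substack of it, which is locally of finite type by the usual limit arguments. We denote by $\wt\stV_{g,n}$ the reduced closure of $\MMM_{g,n}$ in the stack of orbicurves with $n$ sections of the coarse space. Its geometric points are the \emph{smoothable} orbicurves. For $\stX$ open in $\stV_{g,n}$, or more generally smooth over it, we set
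$$\wt\stX=\stX\times_{\stV_{g,n}}\wt\stV_{g,n}.$$
This stack is reduced, and smooth curves are dense in it.

\subsection{Smoothings}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. A \emph{smoothing} is an orbicurve over $R$ whose generic fibre is a smooth scheme. After a field extension, every smoothable orbicurve is the special fibre of a smoothing. A \emph{local smoothing} is the completed local ring, at a closed point of the special fibre, of a flat $R$-scheme of finite type and relative dimension one, with smooth generic fibre and reduced special fibre.

\begin{lem}\label{lem:smoothing}
If $\stC$ is a smoothing, then $\stC$ and $C$ are normal. In the local picture at a closed point $x$ of the special fibre $C_k$, the group $G_x$ acts freely away from the closed point. It is trivial if $C_k$ is smooth at $x$.
\end{lem}
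\begin{proof}
Normality follows from Serre's criterion. The stabilizers are trivial on an open set containing the generic fibre and the generic points of the special fibre, hence outside a finite set. If $C_k$ is smooth at $x$, then $C$ is regular there, and $G_x$ is trivial by purity of the branch locus.
\end{proof}

It follows that $\wt\stX\to\stX$ is an isomorphism over smooth curves. It also follows that $\omega_\stC=\pi^*\omega_C$ for a smoothable orbicurve with Gorenstein coarse space: on a smoothing, the two sheaves are reflexive and agree outside a finite set.

\begin{lem}\label{lem:patch}
Let $C_k$ be a curve over $k$. For each singular point $x$, suppose given a local smoothing of $\widehat\Ocal_{C_k,x}$ over $R$, and a connected torsor on its punctured spectrum under a finite group $G_x$ of invertible order. Then these data are induced by a smoothing $\stC$ whose special fibre has coarse space $C_k$ and stabilizers $G_x$.
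\end{lem}
\begin{proof}
The obstructions to extending deformations of the singular points to $C_k$ lie in the second cohomology of a coherent sheaf, so they vanish. For the same reason an ample line bundle lifts. We get a curve $C$ over $R$ with the given completed local rings, and its generic fibre is smooth.

A noetherian henselian local ring and its completion have the same finite \'etale covers of their punctured spectra \cite{El}. So the torsor at $x$ is defined on $U\setminus\{x\}$, for an \'etale neighbourhood $U$ of $x$ in $C$. Let $D$ be the normalization of $U$ in it. By connectedness, $D$ has a single point over $x$. As $D$ is a normal surface, its special fibre has no embedded points; being generically reduced, it is reduced. We glue the stacks $[D/G_x]$ to the complement in $C$ of the singular points of $C_k$.
\end{proof}

\section{The $r$th roots of a line bundle on an orbicurve}\label{sect:funct}
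\subsection{The stack of roots}
Let $\stF$ be a line bundle on an orbicurve $\stC\to S$. Write $\stF^{1/r}$ for the stack over $S$ of line bundles $\stL$ with an isomorphism $\stL^{\otimes r}\to\stF$. The group stack $\Ocal^{1/r}$ acts on it by tensor product, and the morphism
$$\Ocal^{1/r}\times_S\stF^{1/r}\to\stF^{1/r}\times_S\stF^{1/r}$$
is an isomorphism. We say that the roots of $\stF$ \emph{form a finite torsor} if $\stF^{1/r}\to S$ is finite, flat and surjective. The group stack $\Ocal^{1/r}$ is then finite as well. The next statement extends \cite[\S3.1]{Ch}.

\begin{pro}\label{pro:etale}
The stack $\stF^{1/r}$ is a $\pmmu_r$-gerbe over an algebraic space which is \'etale and separated over $S$. The number of roots on the geometric fibres is lower semicontinuous. The stack $\stF^{1/r}$ is finite over $S$ if and only if this number is finite and locally constant.
\end{pro}
\begin{proof}
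We may assume $S$ noetherian. Line bundles on $\stC$ form an algebraic stack \cite{Li}. Its $r$th power endomorphism is \'etale, since it acts by $r$ on the groups $H^i(\Ocal)$ which govern deformations. So $\stF^{1/r}$ is algebraic and \'etale over $S$. The automorphism group of a root is $\pmmu_r$, because the fibres are connected, and rigidifying gives an \'etale algebraic space.

For separatedness, we must show that a root of $\Ocal$ over a discrete valuation ring is trivial on the geometric special fibre if it is trivial on the geometric generic fibre. The corresponding $\pmmu_r$-torsor over $\stC$ has a flat and proper coarse space with geometrically reduced fibres. The number of connected components of its geometric fibres is therefore constant, hence equal to $r$, as required.

Finally, $m$ distinct points in a geometric fibre of an \'etale separated space extend to $m$ disjoint sections over an \'etale neighbourhood. This gives the last two assertions.
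\end{proof}

\subsection{Counting roots}
In this subsection $\stC$ is a smoothable orbicurve over an algebraically closed field $k$.

\begin{notn}[ages]\label{notn:age}
A branch $p\in x$ is a point of the normalization of $\stC$. Its stabilizer is cyclic, say of order $e$, and maps to $G_x$. A character $\chi$ of $G_x$ pulls back to the $a$th power of the character of the tangent line at $p$, for some $a$. We set $\alpha_p(\chi)=a/e\in\QQ/\ZZ$. For a line bundle $\stL$, we write $\alpha_p(\stL)$ for the age of its character $\stL_x$. By \cite[Prop.~2.2.10]{Ch}, applied on the normalization, each component $v$ satisfies
\begin{equation}\label{eq:deg}
\deg_v\stL\equiv\textstyle\sum_{p\in v}\alpha_p(\stL)\mod\ZZ.
\end{equation}
\end{notn}

The stalk of $R^1\pi_*\GG_m$ at $x$ is $\Hom(G_x,\GG_m)$, and $H^2(C,\GG_m)$ vanishes. As in \cite[Thm.~3.2.3]{Ch}, the Leray spectral sequence gives an exact sequence
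\begin{equation}\label{eq:pic}
1\to\Pic C\to\Pic\stC\to\textstyle\prod_x\Hom(G_x,\GG_m)\to1.
\end{equation}

\begin{lem}\label{lem:count}
A family of characters $(\chi_x)$ comes from an $r$th root of $\stF$ if and only if $\chi_x^r=\stF_x$ for all $x$ and $\sum_{p\in v}\alpha_p(\chi)\equiv\frac1r\deg_v\stF$ for all $v$. It then comes from exactly $\#(\Pic C)_r$ roots.
\end{lem}
\begin{proof}
Assume $\chi_x^r=\stF_x$ for all $x$, and choose $\stL$ with characters $\chi_x$. Then $\stF\otimes\stL^{\otimes-r}=\pi^*A$ for a line bundle $A$ on $C$. By \eqref{eq:pic}, the roots in question correspond to the $r$th roots of $A$ on $C$. These exist if and only if $r$ divides $\deg_vA=\deg_v\stF-r\deg_v\stL$ for all $v$. Now apply \eqref{eq:deg}.
\end{proof}

The next lemma is where smoothability matters. Its first part is the analogue of the balancing condition at a twisted node.

\begin{lem}\label{lem:local}
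Let $x$ be a singular point.
\begin{enumerate}
\item Every character $\chi$ of $G_x$ satisfies $\sum_{p\in x}\alpha_p(\chi)=0$.
\item The number $k_x$ of characters $G_x\to\pmmu_r$ all of whose ages vanish is at most $r^{2g_x}$.
\end{enumerate}
\end{lem}
\begin{proof}
After extending $k$, we choose a smoothing of $\stC$.

(1) Take a line bundle with character $\chi$ at $x$ and trivial characters elsewhere. It extends to the smoothing, by $H^2(\stC,\Ocal)=0$ and Grothendieck's existence theorem for tame stacks \cite[App.]{AV}. Its total degree equals its degree on the generic fibre, which is an integer. Sum \eqref{eq:deg} over all $v$.

(2) Glue $b_x$ projective lines at their origins by means of the subring $\widehat\Ocal_{C,x}\subset\prod_pk[[t_p]]$. We get a curve $C^*$ of genus $g_x$ with one singular point, and $(\Pic C^*)_r$ is trivial by \eqref{eq:genus}. By Lemma \ref{lem:patch}, $C^*$ is the coarse space of the special fibre $\stC^*$ of a smoothing which has the same completed local picture at $x$ as the chosen one. Each component of $C^*$ carries a single branch. So Lemma \ref{lem:count}, whose proof applies to $\stC^*$, shows that $\Ocal$ has exactly $k_x$ roots on $\stC^*$. On the generic fibre it has $r^{2g_x}$ roots, and we conclude by Proposition \ref{pro:etale}.
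\end{proof}

\begin{theor}\label{thm:num}
Let $\stF$ be a line bundle on $\stC$ whose total degree is divisible by $r$. Then $\stF$ has at most $r^{2g}$ $r$th roots. It has exactly $r^{2g}$ if and only if $n_x(\stF)=r^{\mu_x-c_x+1}$ at every singular point $x$. In that case each character counted by $n_x(\stF)$ is the character at $x$ of a root.
\end{theor}
\begin{proof}
Call \emph{flow} a family $\beta=(\beta_p)$ of elements of $\QQ/\ZZ$, indexed by the edges of $\Lambda$, such that
$$r\beta_p=\alpha_p(\stF),\qquad\textstyle\sum_{p\in x}\beta_p=0,\qquad\sum_{p\in v}\beta_p=\frac1r\deg_v\stF$$
for all $p$, $x$ and $v$.

\smallskip\noindent\emph{Step 1. There are $r^{b_1(\Lambda)}$ flows.}
Choose $\beta$ satisfying the first condition, and let $\varepsilon_x$ and $\varepsilon_v$ be the errors in the other two. They lie in $\frac1r\ZZ/\ZZ$, by Lemma \ref{lem:local}(1) and \eqref{eq:deg}. We have $\sum\varepsilon_v=\sum\varepsilon_x$, because $r$ divides $\deg\stF$. Orient the edges from $x$ to $v$. Since $\Lambda$ is connected, the $0$-chain $\sum\varepsilon_v[v]-\sum\varepsilon_x[x]$ is a boundary, so $\beta$ can be corrected to a flow. The flows then form a torsor under $H_1(\Lambda,\frac1r\ZZ/\ZZ)$.

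\smallskip\noindent\emph{Step 2. Restriction to a singular point.}
Let $I_x$ be the set of families $(\beta_p)_{p\in x}$ with $r\beta_p=\alpha_p(\stF)$ and $\sum_{p\in Z}\beta_p=\frac1r\deg_Z\stF$ for each connected component $Z$ of $C\setminus\{x\}$. Summing the flow conditions over $Z$ shows that every flow restricts to an element of $I_x$. So $I_x$ is a torsor under the group of $r$-torsion families with sum zero on each $Z$, which has order $r^{b_x-c_x}$. Any two branches at $x$ lying on the same $Z$ belong to a cycle of $\Lambda$ passing once through $x$. Hence $H_1(\Lambda,\frac1r\ZZ/\ZZ)$ surjects onto this group, and every element of $I_x$ is the restriction of a flow.

\smallskip\noindent\emph{Step 3. The count.}
For $\gamma\in I_x$, let $m_x(\gamma)$ be the number of characters $\chi$ with $\chi^r=\stF_x$ and ages $\gamma$. This number is $0$ or $k_x$, so it is at most $r^{2g_x}$. By Lemmas \ref{lem:count} and \ref{lem:local}(1), the number of roots of $\stF$ is
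$$r^{2\sum g_v+b_1(\Lambda)}\sum_{\beta\text{ flow}}\ \prod_xm_x(\beta|_x).$$
By Step 1 and \eqref{eq:genus}, this is at most $r^{2g}$. By Step 2, equality holds if and only if $m_x(\gamma)=r^{2g_x}$ for all $x$ and all $\gamma\in I_x$. This is the stated condition, since $n_x(\stF)=\sum_\gamma m_x(\gamma)$ and $2g_x+b_x-c_x=\mu_x-c_x+1$.

If it holds, the ages of a character counted by $n_x(\stF)$ extend to a flow, and this flow is realized by characters at the other singular points. Lemma \ref{lem:count} then gives the last assertion.
\end{proof}

\begin{cor}\label{cor:all}
We have $\#\Hom(G_x,\pmmu_r)\le r^{\mu_x}$. Equality holds for all $x$ if and only if every line bundle on $C$ of degree divisible by $r$ has $r^{2g}$ roots on $\stC$. In that case every character $G_x\to\pmmu_r$ comes from a root of such a line bundle.
\end{cor}
\begin{proof}
The ages map $\Hom(G_x,\pmmu_r)$ to the group of $r$-torsion families $(\beta_p)_{p\in x}$ with sum zero. The target has order $r^{b_x-1}$ and the kernel has order $k_x$. This gives the inequality, with equality if and only if the map is onto and $k_x=r^{2g_x}$. If this holds for all $x$, the condition of Step 3 holds for every pullback from $C$.

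Conversely, a family with sum zero at $x$, extended by zero, is a flow for a line bundle on $C$ of suitable multidegree. Applying Step 3 to these line bundles gives the converse, and Lemma \ref{lem:count} gives the last assertion.
\end{proof}

\section{Stability for orbicurves}\label{sect:stab}
\subsection{The criterion for a finite torsor}
\begin{theor}\label{thm:crit}
Let $\stY$ be an open substack of $\wt\stX$, and let $\stF$ be a line bundle on its universal orbicurve, of relative degree divisible by $r$. The $r$th roots of $\stF$ form a finite torsor over $\stY$ if and only if $n_x(\stF)=r^{\mu_x-c_x+1}$ at every singular point $x$ of every orbicurve in $\stY$.
\end{theor}
\begin{proof}
Smooth curves are dense in $\stY$. By Proposition \ref{pro:etale}, the roots form a finite torsor if and only if there are $r^{2g}$ of them on every geometric fibre. Apply Theorem \ref{thm:num}.
\end{proof}

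\subsection{The moduli stack of $r$-stable orbicurves}
Let $S$ be an affine scheme, smooth over $\stV_{g,n}$, such that the curve $C\to S$ is projective. Such schemes cover $\stV_{g,n}$. Let $\Fcal$ be a finite nonempty family of line bundles on $C$, of relative degrees divisible by $r$.

\begin{defn}\label{defn:stable}
A geometric point $\stC$ of $\wt S$ is \emph{$(\Fcal,r)$-stable} if
\begin{enumerate}
\item[(a)] each member of $\Fcal$ has $r^{2g}$ $r$th roots on $\stC$;
\item[(b)] no nontrivial element of a stabilizer acts trivially on all these roots.
\end{enumerate}
\end{defn}

\begin{pro}\label{pro:proper}
The $(\Fcal,r)$-stable orbicurves form an open substack $S(\Fcal,r)$ of $\wt S$. It is a Deligne--Mumford stack, proper over $S$.
\end{pro}
\begin{proof}
\emph{Step 1. Openness.} Condition (a) is open, by Proposition \ref{pro:etale} and the upper bound of Theorem \ref{thm:num}. Where it holds, all the roots are defined \'etale locally on the base. The locus of $\stC$ on which their direct sum is a faithful representation of the stabilizer is open. So (b) is open, by properness of $\stC$. An infinitesimal automorphism of $\stC$ over $C$ is trivial on a dense open subscheme, hence trivial. Thus $\stY=S(\Fcal,r)$ is a Deligne--Mumford stack.

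\smallskip\noindent\emph{Step 2. Labelling the roots.}
Let $F_1,\dots,F_N$ be the list in which each member of $\Fcal$ is repeated $r^{2g}$ times. Let $\sta Z$ be the stack of objects $\stC$ of $\stY$ with a root $\stL_j$ of each $F_j$, the roots of a given member of $\Fcal$ being distinct on every geometric fibre. By Proposition \ref{pro:etale}, the morphism $\sta Z\to\stY$ is proper, \'etale and surjective.

It suffices to prove that $\sta Z$ is proper over $S$. Indeed, $\stY$ is then of finite type and universally closed. Its diagonal is proper, because its pullback to $\sta Z\times_S\sta Z$ is the morphism $\sta Z\times_\stY\sta Z\to\sta Z\times_S\sta Z$ between proper stacks.

Let $\sta G\to C$ be the $\pmmu_r^N$-gerbe of $r$th roots of $(F_1,\dots,F_N)$. The $\stL_j$ define a morphism $\stC\to\sta G$. It is representable by (b), hence finite and affine. So $\stC$ is the spectrum of an algebra on $\sta G$. Decomposing this algebra under $\pmmu_r^N$, we see that it amounts to the sheaves on $C$
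$$E_a=\pi_*(\stL_1^{\otimes a_1}\otimes\dots\otimes\stL_N^{\otimes a_N}),\qquad0\le a_j<r,$$
which are flat over the base, together with a unit and finitely many multiplication maps.

Flat families of coherent sheaves on $C$ form an algebraic stack, locally of finite type and with affine diagonal \cite[4.6.2.1]{LM}, \cite{Li}. The stack $\sta A$ of flat families of finite algebras on $\sta G$ is affine and of finite type over its $r^N$-fold product. On $\sta A$, it is an open condition that $E_0=\Ocal_C$ and that the spectrum be an orbicurve. To lie in $\wt S$ is then a closed condition, and the remaining conditions are open. So $\sta Z$ is a locally closed substack of $\sta A$.

\smallskip\noindent\emph{Step 3. The stack $\sta Z$ is of finite type.}
We must show that the sheaves $E_a$ at its geometric points form a bounded family. Let $\nu$ be the normalization of the fibre of $C$. Pull back $\bigotimes\stL_j^{\otimes a_j}$ to the normalization of $\stC$, and push it forward to the coarse space of that normalization. We get a line bundle $\wt E_a$, and $E_a\subset\nu_*\wt E_a$ because $\stC$ is reduced.

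The degree of $\wt E_a$ on a component $v$ differs from $\frac1r\sum a_j\deg_vF_j$ by at most the number of branches on $v$. After a stratification of $S$ and finite base changes, the normalizations of the fibres form smooth families. Hence the sheaves $\nu_*\wt E_a$ are bounded. The sheaf $E_a$ has rank one on every component. Its Euler characteristic is $\frac1r\sum a_j\deg F_j+1-g$, by flatness and the density of smooth curves. Subsheaves of a bounded family with a given Hilbert polynomial are bounded, since Quot schemes are of finite type.

\smallskip\noindent\emph{Step 4. The valuative criterion.}
The argument is the one by normalization used in \cite{AV} and \cite{AK}. Smooth curves are dense in $\sta Z$. So, both for separatedness and for properness, it is enough to consider $\Spec R\to S$ with $C_K$ smooth, together with roots $L_j$ on $C_K$ \cite[4.18--4.19]{DM}. These roots define a finite \'etale morphism $C_K\to\sta G_K$.

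Any extension $\stC$ over $R$ is normal, by Lemma \ref{lem:smoothing}, and is finite and representable over $\sta G_R$. So it is the normalization of $\sta G_R$ in $C_K$, and it is unique up to a unique isomorphism.

For existence, adjoin to $R$ an $r$th root of a uniformizer, and define $\stC$ as this normalization. Over an open set $U\subset C_R$ on which the $F_j$ are trivial, the roots define a $\pmmu_r^N$-torsor on $U_K$. There $\stC$ is $[D/\pmmu_r^N]$, where $D$ is the normalization of $U$ in the torsor. Before the extension of $R$, the ramification at the generic points of the reduced curve $U_k$ was tame, of index dividing $r$. By Abhyankar's lemma, $D\to U$ is now \'etale at these points. Since $D$ is a normal surface, $D_k$ is reduced. Since $U$ is normal, $D/\pmmu_r^N=U$.

Thus $\stC$ is a smoothing with coarse space $C_R$. The representable morphism $\stC\to\sta G_R$ extends the roots and gives (b). The roots remain distinct on the special fibre by Proposition \ref{pro:etale}, which gives (a).
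\end{proof}

We say that a twisted form $\stY$ \emph{dominates} a twisted form $\stY'$ if there is a morphism $\stY\to\stY'$ over $\stX$, covered by a morphism of universal orbicurves which is the identity on coarse curves.

\begin{theor}\label{thm:main}
Let $\stX$ be any nonempty open substack of $\stV_{g,n}$. Let $F$ be a line bundle on its universal curve, of relative degree divisible by $r$.
\begin{enumerate}
\item[I.] The $r$-stable orbicurves form a twisted form $\stX(r)$ of $\stX$, and the $r$th roots of $F$ form a finite torsor over it. In particular, if the curves of $\stX$ are Gorenstein and $2g-2\in r\ZZ$, the $r$-spin structures form a finite torsor over $\stX(r)$.
\item[II.] The $(\{F\},r)$-stable orbicurves form a twisted form $\stX(F,r)$. The $r$th roots of $F$ form a finite torsor over a twisted form $\stY$ if and only if $\stY$ dominates $\stX(F,r)$.
\end{enumerate}
If $\stX$ is a proper Deligne--Mumford stack, then so are $\stX(r)$ and $\stX(F,r)$.
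\end{theor}
\begin{proof}
(I) The statement is local on $\stX$. We may work over a scheme $S$ as above, with sections $\sigma_0,\dots,\sigma_m$ of the smooth locus of $C$ which meet every component of every geometric fibre. Let $\Fcal$ consist of the line bundles $\Ocal(\sigma_i-\sigma_0)$ for $0\le i\le m$. We claim that $r$-stability is the same as $(\Fcal,r)$-stability.

On a geometric fibre, a line bundle of degree divisible by $r$ is a product of powers of members of $\Fcal$ and of an $r$th power. By Corollary \ref{cor:all}, condition (a) therefore means that $\#\Hom(G_x,\pmmu_r)=r^{\mu_x}$ for all $x$. When it holds, the characters of the roots of the members of $\Fcal$ generate $\Hom(G_x,\pmmu_r)$, so (b) means that $G_x$ is abelian and killed by $r$. Together, (a) and (b) say that $G_x$ is abelian, killed by $r$, and of order $r^{\mu_x}$. The inequality of Corollary \ref{cor:all}, applied to each prime factor of $r$, shows that such a $G_x$ is generated by $\mu_x$ elements. So it is $(\ZZ/r\ZZ)^{\mu_x}$, which proves the claim.

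Now $\stX(r)$ is a twisted form by Proposition \ref{pro:proper}. The roots of $F$ form a finite torsor by Corollary \ref{cor:all} and Proposition \ref{pro:etale}.

(II) The first assertion is Proposition \ref{pro:proper}. Suppose that $\stY$ dominates $\stX(F,r)$. On a smoothing in $\stY$ we obtain $r^{2g}$ roots of $F$ by pullback. They are distinct on the generic fibre, hence on the special fibre. So the roots form a finite torsor over $\stY$.

Conversely, suppose that they do. \'Etale locally on $\stY$, we label the roots and get a morphism $\stC\to\sta G$ as in Step 2 above. Let $\stC'$ be the spectrum over $\sta G$ of the direct image of $\Ocal_\stC$. If $[D/G_x]$ is a local picture of $\stC$, and $H\subset G_x$ is the subgroup acting trivially on all roots, then $\stC'$ has local picture $[(D/H)/(G_x/H)]$. By tameness, $\stC'$ is an orbicurve with coarse space $C$, and its formation commutes with base change. It does not depend on the labelling, so it is defined over $\stY$. It equals $C$ over smooth curves, which are dense in the reduced stack $\stY$. Hence it defines a morphism $\stY\to\wt\stX$. The roots descend to $\stC'$ and satisfy (a) and (b), so this morphism lands in $\stX(F,r)$.

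The last sentence of the theorem also follows from Proposition \ref{pro:proper}.
\end{proof}

\subsection{The relation with Chiodo's compactifications}
Take $\stX=\MMMbar_g$. A local smoothing of a node is $R[[z,w]]/(zw-t)$. Its connected tame Galois covers which are \'etale away from the closed point have the form $z=u^l$, $w=v^l$, $uv=t^{1/l}$. So $\wt\stX$ is the stack of twisted curves.

At a node with stabilizer of order $l$ we have $\mu_x=1$. If the node is nonseparating, the condition of Theorem \ref{thm:crit} says that $\stF_x$ has $r$ $r$th roots in $\ZZ/l\ZZ$. If it is separating, and $\stF$ has degree $d$ on one side, it says that some character has age $d/r$, that is, $r\mid ld$. We recover \cite[Thm.~3.2.2]{Ch} and \eqref{eq:chiodo}. The stack $\stX(r)$ is $\MMM_g(r,\dots,r)$. The stack $\stX(\omega^{\otimes k},r)$ is $\MMM_g(\vec l\,)$ for the least solution $\vec l$ of \eqref{eq:chiodo}.

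\begin{rem}\label{rem:char}
A Gorenstein singularity other than a node has $g_x>0$, so the Picard group of a curve $C$ carrying it contains $\GG_a$. This group injects into the Picard group of any stack with coarse space $C$. If the characteristic divides $r$, the $r$-torsion is therefore infinite. So Theorem \ref{thm:main} does not extend to $\Spec\ZZ$.
\end{rem}

\section{Finiteness and smoothness}\label{sect:class}
In this section we work over $\CC$, smoothings are taken over $\CC[[\tau]]$, and markings are smooth points. Except in \S\ref{sect:gor}, all singularities are reduced complete intersections of dimension one. Curves with such singularities are smoothable and unobstructed, and their deformation spaces are smooth over the product of those of their singular points.

\subsection{Singularities with a unique stable twisting}
\begin{theor}\label{thm:class}
Let $C$ be a curve of $\stX$ which is a local complete intersection.
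\begin{enumerate}
\item[I.] The morphism $\stX(r)\to\stX$ is finite near $C$ if and only if every singularity of $C$ is of type
$$\rA_k,\rD_k,\rE_6,\rE_7,\rE_8\quad(r=2),\qquad\rA_1,\rA_2,\rA_3,\rA_4\quad(r=3),\qquad\rA_1,\rA_2\quad(r\ge4).$$
\item[II.] In that case the normalization of $\stX(r)$ is flat over $\stX$ near $C$. It is smooth there if and only if $C$ has no singularity of type
$$\rE_8\quad(r=2),\qquad\rA_4\quad(r=3),\qquad\rA_2\quad(r\ge4).$$
\end{enumerate}
\end{theor}

We prove one implication of (I) here, the other in \S\ref{sect:nonrigid}, and (II) in \S\ref{sect:local}.

Let $O$ be the completed local ring of a singularity with Milnor number $\mu$, and let $G=(\ZZ/r\ZZ)^\mu$. Take a local smoothing of $O$, normalize it in a connected $G$-torsor on its punctured spectrum, and restrict to the special fibre. We call the resulting $G$-scheme $D\to\Spec O$ an \emph{$r$-cover}. We consider $r$-covers up to isomorphisms over $O$ and automorphisms of $G$. We say that the singularity is \emph{$r$-rigid} if it has finitely many $r$-covers.

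\begin{lem}\label{lem:rigid}
The morphism $\stX(r)\to\stX$ is finite near $C$ if and only if all singularities of $C$ are $r$-rigid. An $r$-rigid singularity has exactly one $r$-cover, and every singularity to which it deforms is $r$-rigid.
\end{lem}
\begin{proof}
The points of the fibre over $C$ correspond to the choices of an $r$-cover at each singular point. Indeed, every choice occurs, by Lemma \ref{lem:patch}. Moreover, the scheme $D$ in a local picture is determined by its normalization and by a subalgebra of finite colength, and both can be read on the completion. This gives the first assertion.

The morphism is proper and birational, its source is reduced, and its target is smooth at $C$. By Zariski's connectedness theorem, a finite fibre is a single point. Finally, the locus over which a proper morphism is finite is open. The last two assertions follow by placing the singularity on a curve.
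\end{proof}

\begin{pro}\label{pro:rigid}
The singularities listed in Theorem \ref{thm:class}(I) are $r$-rigid.
\end{pro}
\begin{proof}
Let $D$ be an $r$-cover, and decompose $\Ocal_D=\bigoplus_\chi M_\chi$ under $G$, so that $M_1=O$. Let $t_p$ be a parameter on the branch $p$. There are finitely many $G$-torsors over each field $\CC((t_p))$, hence finitely many possible normalizations of $D$. We fix one. Its $\chi$-eigenspace is $\prod_pt_p^{m_p/r}\CC[[t_p]]$, where $0\le m_p<r$ and $m_p/r$ is, up to sign, the age of $\chi$. It suffices to show that the submodule $M_\chi$ of this eigenspace has finitely many possible values.

Multiplication induces an isomorphism
\begin{equation}\label{eq:dual}
M_{\chi^{-1}}\cong\Hom_O(M_\chi,O).
\end{equation}
Indeed, the local smoothing is a normal Gorenstein surface. The eigenspaces of its cover are maximal Cohen--Macaulay modules, and opposite eigenspaces are dual away from the closed point, hence everywhere. For such modules $\operatorname{Ext}^1(-,\Ocal)$ vanishes, so duality commutes with restriction to the special fibre.

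Consider $\rA_{2k}$, where $O=\CC[[t^2,t^{2k+1}]]$. All ages vanish by Lemma \ref{lem:local}(1). For $\chi\ne1$, the elements of $M_\chi$ vanish at the closed point of $D$, so $M_\chi\subset t\,\CC[[t]]$. If $k=2$ and $r=3$, we even have $M_\chi\subset t^2\CC[[t]]$: cubes of elements of $M_\chi$ lie in $O$, which has no element of order $3$. So, for $k=1$ and for $(k,r)=(2,3)$, both $M_\chi$ and $M_{\chi^{-1}}$ lie in the self-dual module $t^k\CC[[t]]$. By \eqref{eq:dual}, they are equal to it. Thus $\rA_2$ is $r$-rigid for all $r$, and $\rA_4$ is $3$-rigid. Lemma \ref{lem:rigid} then covers $\rA_1$ for all $r$ and $\rA_3$ for $r=3$.

Now let $r=2$ and let the singularity be simple. By \eqref{eq:dual}, each $M_\chi$ is self-dual. (Such modules are the local types of theta characteristics studied in \cite{Pi}.) A simple singularity has finitely many isomorphism classes of torsion-free modules of rank one \cite{GK}. Let $M$ and $uM$ be two self-dual submodules in the same class, where $u$ is a unit of the total ring of fractions. The dual of $uM$ is $u^{-1}M$, so $u^2$ is a unit of $\operatorname{End}(M)$. This ring is a product of complete local rings with residue field $\CC$, so $u^2=w^2$ for a unit $w$ of it. Then $uM=(u/w)M$, and $u/w$ is $\pm1$ on each branch. This leaves finitely many possibilities.
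\end{proof}

\begin{exa}[the twisted cusp]
The $r$-cover of a cusp has $M_\chi=t\,\CC[[t]]$ for all $\chi\ne1$. It is the union of $r^2$ general lines through the origin of $\CC^{r^2-1}$, that is, the elliptic $r^2$-fold point of \cite{Sm2}. The group $(\ZZ/r\ZZ)^2$ permutes the lines simply transitively. Its $r^2$ characters supply the roots which are missing on a cuspidal curve.
\end{exa}

\subsection{Singularities with several stable twistings}\label{sect:nonrigid}
We use three graded singularities besides the simple ones: $\mathrm X_9$ is a union of four concurrent lines in the plane; $\mathrm J_{10}$ is $\prod_{i=1}^3(y-\lambda_ix^2)=0$, with distinct $\lambda_i$; and $\mathrm S_5$ is a union of four general concurrent lines in $\CC^3$.

\begin{lem}\label{lem:adj}
A singularity which is not listed in Theorem \ref{thm:class}(I) is, or deforms to, one of the following:
$$\mathrm X_9,\ \mathrm J_{10},\ \mathrm S_5\quad(r=2),\qquad\rA_5,\ \rD_4\quad(r=3),\qquad\rA_3\quad(r\ge4).$$
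\end{lem}
\begin{proof}
These adjacencies are classical. A singularity of embedding dimension $e\ge3$ has equations $f_1,\dots,f_{e-1}$ without linear terms. Add $\epsilon x_{i+1}$ to $f_i$ for $i\ge3$, and add $\epsilon$ times general quadratic forms in $x_1,x_2,x_3$ to $f_1$ and $f_2$. We get a space curve with tangent cone $\mathrm S_5$. It is isomorphic to $\mathrm S_5$, because four general points of the plane impose independent conditions on conics. We can write $\mathrm S_5$ as $xz=q=0$, and $xz=q+\epsilon z=0$ is then a plane singularity of multiplicity at least $3$.

A plane singularity of multiplicity at least $3$ deforms to $\rD_4$, by adding a general cubic form, and $\rD_4$ deforms to $\rA_3$. A double point is some $\rA_k$, and it deforms to $\rA_{k-1}$.

The equation of a nonsimple plane singularity lies in $(x,y)^4$ or, in suitable coordinates, in $(y,x^2)^3$ \cite[II.8]{BPV}. Add a general form of degree $4$, or of weight $6$ for the weights $(1,2)$. The initial part becomes $\mathrm X_9$ or $\mathrm J_{10}$, and such a singularity is isomorphic to its initial part \cite[Vol.~I]{AGV}.
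\end{proof}

It remains to show that these six singularities are not $r$-rigid for the indicated $r$. Each is graded and has $b\ge2$ branches, and on each branch some coordinate of weight one is nonzero. Write $O_d$ for the part of weight $d$. To an $r$-cover we attach the invariant
$$P=\{s^r\mid s\in M_\chi\text{ for some }\chi\}\subset O.$$

We compute it for the smoothings of negative weight, in the sense of Pinkham \cite{Pk}. Let $T^\circ$ be a smooth affine curve obtained by adding terms of lower weight to the equations. Let $T$ be its smooth completion, and let $\Sigma=T\setminus T^\circ$. Homogenizing with a variable $\tau$ of weight one gives a smoothing. Its total space is normal, and $\GG_m$ acts freely on it away from the vertex. So it is $\Spec\bigoplus_dH^0(T,d\Sigma)$, the reduced divisor $\Sigma$ has degree $b$, and
$$O_d=H^0(T,d\Sigma)/H^0(T,(d-1)\Sigma).$$

\begin{lem}\label{lem:rees}
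There is an $r$-cover such that, for all $d$, the nonzero elements of $P\cap O_d$ are the nonzero classes of those $f\in H^0(T,d\Sigma)$ whose divisor on $T^\circ$ is divisible by $r$.
\end{lem}
\begin{proof}
The curve $T^\circ$ is a Milnor fibre, so $H_1(T^\circ,\ZZ/r\ZZ)\cong G$. Let $T'\to T$ be the corresponding cover, and let $\Sigma'$ be the reduced preimage of $\Sigma$. As $b\ge2$, the pullback of $\Sigma$ is $r\Sigma'$. The group $G$ acts on the normal cone $\Spec\bigoplus_dH^0(T',d\Sigma')\sigma^d$, freely away from the vertex. The quotient is the base change of our smoothing by $\tau=\sigma^r$. So the completed fibre over $\sigma=0$ is an $r$-cover.

Let $h\in O_d$ be nonzero and equal to $s^r$, with $s$ an eigenvector. Since the cover is reduced, we may replace $s$ by its term of lowest degree, which has degree $d$. Lift it to an eigenvector of $H^0(T',d\Sigma')$, and let $f$ be the $r$th power of the lift. Then $f$ has class $h$, and its divisor on $T^\circ$ is divisible by $r$. Conversely, an $r$th root of such an $f$ generates a cyclic \'etale cover of $T^\circ$. So it is an eigenvector of $H^0(T',d\Sigma')$.
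\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(I)]
By Lemmas \ref{lem:rigid} and \ref{lem:adj} and Proposition \ref{pro:rigid}, it suffices to find two different sets $P$ for each singularity of Lemma \ref{lem:adj}.

\smallskip\noindent\emph{Step 1. The tacnode, for $r\ge4$.}
The equation is $y^2=x^4$; let $h=y+x^2$. On the curve $y^2=x^4+1$, the function $y+x^2$ is a unit, so $h\in P$. On the curve $y^2=x^4+x$, a function with class $h$ has the form $f=y+x^2+ax+c$. Its norm to the $x$-line is
$$2ax^3+(a^2+2c)x^2+(2ac-1)x+c^2,$$
which is never constant. So the divisor of $f$ on $T^\circ$ has degree $1$, $2$ or $3$. It is not divisible by $r$, and $h\notin P$.

\smallskip\noindent\emph{Step 2. The other five cases: no set $P\cap O_d$ is dense.}
We choose $d$ as in the following table.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|l}
 & $r$ & weights & $d$ & $\dim O_d$ & $db/r$ & the curve $T$\\\hline
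$\rA_5$ & 3 & $(1,3)$ & 3 & 2 & 2 & genus $2$, with $K_T\sim\Sigma$\\
$\rD_4$ & 3 & $(1,1)$ & 1 & 2 & 1 & genus $1$\\
$\mathrm X_9$ & 2 & $(1,1)$ & 1 & 2 & 2 & a plane quartic\\
$\mathrm J_{10}$ & 2 & $(1,2)$ & 2 & 2 & 3 & genus $4$, with $K_T\sim2\Sigma$\\
$\mathrm S_5$ & 2 & $(1,1,1)$ & 1 & 3 & 2 & genus $1$
\end{tabular}
\end{center}
Let $f$ be as in Lemma \ref{lem:rees}, viewed as a section of $\Ocal(d\Sigma)$. It can be written $s^rs_E$. Here $s_E$ is the equation of a divisor $E$ supported on $\Sigma$ with multiplicities less than $r$, and $s$ is a section of an $r$th root $L$ of $\Ocal(d\Sigma-E)$. There are finitely many pairs $(E,L)$, and $\deg L\le db/r$. The class of $f$ depends only on $s|_\Sigma$. So $P\cap O_d$ lies in a closed set of dimension at most
$$\max_L\big(h^0(L)-h^0(L(-\Sigma))\big).$$
For $\mathrm S_5$, this is at most $2$. For $\rD_4$ and $\mathrm X_9$, we have $h^0(L)\le1$. For $\rA_5$ and $\mathrm J_{10}$, the only pencil of degree at most $db/r$ is $|\Sigma|$. (In the second case $T$ is a nonhyperelliptic curve of genus $4$, and its two pencils of degree $3$ are $\Sigma$ and $K_T-\Sigma\sim\Sigma$.) For $L=\Ocal(\Sigma)$ the difference is $1$. In every case, the bound is less than $\dim O_d$.

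\smallskip\noindent\emph{Step 3. A general $h\in O_d$ belongs to some set $P$.}
In the four plane cases, let $f_0$ be the equation, and take $T^\circ=\{f_0+h=0\}$. This curve is smooth at the origin, since $h$ has a linear term, and it is smooth elsewhere by Bertini's theorem. On $T^\circ$, the function $h$ vanishes only at the origin. Its order there is $db$, which is a multiple of $r$.

For $\mathrm S_5$, the pencil of conics contains a smooth member tangent to the general line $h=0$. Write this member as $u^2+hv$, where $u,v,h$ are coordinates, and let $q$ be another member. Take
$$T^\circ=\{u^2+h(v+1)=0,\ q=c\},$$
with $c$ a general constant. This curve is smooth and misses the vertex of the quadric cone $u^2+h(v+1)=0$. So $v+1$ is invertible at the zeros of $h$, and these zeros have even order.

By Steps 2 and 3, the sets $P$ are not all equal.
\end{proof}

\begin{cor}\label{cor:any}
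Let $C$ be an integral curve of $\stX$ with a singularity which is not listed in Theorem \ref{thm:class}(I), and let $F$ be as in Theorem \ref{thm:main}. If the roots of $F$ form a finite torsor over a twisted form $\stY$, then the fibre of $\stY$ over $C$ has positive dimension.
\end{cor}
\begin{proof}
Here $c_x=1$ for all $x$, so $n_x(F)=\#\Hom(G_x,\pmmu_r)$. By Theorem \ref{thm:num} and the proof of Theorem \ref{thm:main}(I), the stacks $\stX(F,r)$ and $\stX(r)$ have the same fibre over $C$. The morphism $\stY\to\stX(F,r)$ is proper with dense image, hence surjective.
\end{proof}

\subsection{The local pictures}\label{sect:local}
Let $C$ have $r$-rigid singularities. Write a small analytic base of its versal deformation as $B=B_0\times\prod_xB_x$, where $B_x$ is the miniversal base of the singularity $x$. Let $B^\circ$ and $B_x^\circ$ be the complements of the discriminants.

Let $\Phi_x$ be the Milnor fibre, a compact surface with boundary. The boundaries form a trivial family over $B_x$. So a loop $\gamma$ in $B_x^\circ$ gives a diffeomorphism $\varphi$ of $\Phi_x$ which is the identity on the boundary. Its \emph{variation} modulo $r$ is
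$$\var(\gamma)\colon H_1(\Phi_x,\partial\Phi_x;\ZZ/r\ZZ)\to H_1(\Phi_x;\ZZ/r\ZZ),\qquad c\mapsto\varphi(c)-c.$$
Let $\Gamma_x$ be the quotient of $\pi_1(B_x^\circ)$ by the normal subgroup of loops with zero variation. Let $U_x$ be the normalization of $B_x$ in the corresponding $\Gamma_x$-cover of $B_x^\circ$.

\begin{lem}\label{lem:var}
The normalization of $\stX(r)\times_\stX B$ is $B_0\times\prod_x[U_x/\Gamma_x]$.
\end{lem}
\begin{proof}
Let $\stC$ be the unique $r$-stable orbicurve over $C$, and let $H$ be its group of automorphisms over $C$. For $B$ small, $\stX(r)\times_\stX B$ is $[U/H]$, where $U$ is finite over $B$ and has one point over the origin. Over $B^\circ$, the space $U$ is an $H$-torsor, and this torsor is dense in $U$. We must show that a loop acts trivially on a fibre of the torsor if and only if all its variations vanish.

Let $[D_x/G_x]$ be the local picture of $\stC$, and let $\partial D_x$ be the induced cover of the link $\partial\Phi_x$. An element of $H$ lifts to an automorphism of $D_x$ over $C$, unique up to $G_x$. It is trivial exactly when these lifts lie in $G_x$ for all $x$. As $D_x$ is reduced, this can be tested on $\partial D_x$.

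Near $x$, the family over $U$ is the quotient by $G_x$ of a deformation of $D_x$. At a point $u\in U$ over $B^\circ$, the Milnor fibre of this deformation is a connected $G_x$-cover of $\Phi_x$. So it is the cover $\wt\Phi_x$ with group $H_1(\Phi_x;\ZZ/r\ZZ)$. Along the boundary, the family of covers is constant over $U$. Hence $u$ determines isomorphisms
$$\iota_{u,x}\colon\partial\wt\Phi_x\to\partial D_x$$
over $\partial\Phi_x$, up to deck transformations, and they vary continuously with $u$. Translating $u$ by an element of $H$ composes $\iota_{u,x}$ with the lift of that element. By the previous paragraph, the $\iota_{u,x}$ distinguish the points of a fibre of $U\to B$.

So a loop acts trivially if and only if, for each $x$, its diffeomorphism $\varphi$ has a lift to $\wt\Phi_x$ which is the identity on the boundary. Take the lift fixing one boundary point. Join this point to another boundary point by a path, with image $c$ in $\Phi_x$. The lift moves the second point by the deck transformation $\varphi(c)-c$. Such paths $c$ generate the relative homology, and the lemma follows.
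\end{proof}

We write $\ST_i$ for the $i$th group in the list of Shephard and Todd.

\begin{pro}\label{pro:table}
The germs $U_x$ and the groups $\Gamma_x$ are as follows.
\begin{center}\upshape
\begin{tabular}{c|l|l|l}
$r$ & $x$ & $U_x$ & $\Gamma_x$\\\hline
any & $\rA_1$ & $\CC$ & $\pmmu_r$\\
2 & $\rA_k,\rD_k,\rE_6,\rE_7$ & $\CC^{\mu_x}$ & the Weyl group\\
2 & $\rE_8$ & $\CC^8/\pmmu_2$ & $W(\rE_8)/\pmmu_2$\\
3 & $\rA_2$ & $\CC^2$ & $\ST_4$\\
3 & $\rA_3$ & $\CC^3$ & $\ST_{25}$\\
3 & $\rA_4$ & $\CC^4/\pmmu_3$ & $\ST_{32}/\pmmu_3=\mathrm{Sp}_4(\FF_3)$\\
$\ge4$ & $\rA_2$ & $\Spec M_*(\Gamma(r))$ & $\mathrm{SL}_2(\ZZ/r\ZZ)$
\end{tabular}
\end{center}
Here $\pmmu_2$ and $\pmmu_3$ act by scalars, and $M_*(\Gamma(r))$ is the ring of modular forms of full level $r$.
\end{pro}
\begin{proof}
The group theory in this proof is classical. We use the following facts.
\begin{enumerate}
\item For a simple singularity, $\pi_1(B_x^\circ)$ is the Artin group of the same type. Its generators $s_i$ act by Dehn twists along curves which meet according to the Dynkin diagram, and whose classes $e_i$ form a basis of $H_1(\Phi_x)$ \cite{Br}, \cite[Vol.~II]{AGV}.
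\item Let $W$ be the quotient of the Artin group by the relations $s_i^r=1$. For $r=2$ it is the Weyl group. For $r=3$ and types $\rA_2,\rA_3,\rA_4$, it is the irreducible reflection group $\ST_4$, $\ST_{25}$, $\ST_{32}$. The last group has order $155520$, and its first two or three generators generate the other two. In all these cases, the normalization of $B_x$ in the $W$-cover of $B_x^\circ$ is the reflection representation $\CC^{\mu_x}$ \cite{Br}, \cite{Co}, \cite{OS}.
\item The monodromy of $\rA_4$ modulo $3$ is $\mathrm{Sp}_4(\FF_3)$, of order $51840$ \cite{AC}.
\end{enumerate}
For a node, $\Phi_x$ is an annulus and $\var(s_1^m)=\pm m$, which gives the first row. In general $\var(s_i^r)=0$. So, in the cases of (2), we have $\Gamma_x=W/N$ and $U_x=\CC^{\mu_x}/N$ for a normal subgroup $N$.

Let $r=2$. Let $Q$ be the root lattice and $Q^*$ its dual. We identify $H_1(\Phi_x;\FF_2)$ with $Q/2Q$, and the relative homology with $Q^*/2Q^*$. The intersection matrix is the Cartan matrix modulo $2$. By the Picard--Lefschetz formula, the variation of $w\in W$ is the reduction of $w-1\colon Q^*\to Q$. Indeed, this holds for the generators, and both sides obey the same rule for products.

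So $w\in N$ if and only if $(w-1)Q^*\subset2Q$. Such a $w$ has finite order and is trivial on $Q/2Q$, so $w^2=1$ by Minkowski's lemma. Then $(1-w)/2$ is an orthogonal projector preserving the indecomposable lattice $Q$. Hence $w=\pm1$, and $w=-1$ forces $Q^*=Q$. Thus $N$ is trivial except for $\rE_8$, where $N=\{\pm1\}$.

Let $r=3$. For $\rA_4$ the boundary of $\Phi_x$ is connected, so $\Gamma_x$ is the monodromy group on homology. By (2) and (3), $N$ has order $3$. It is central, because $W$ is generated by elements of order $3$. So it consists of scalars. The Milnor fibres of $\rA_2$ and $\rA_3$ embed in that of $\rA_4$, compatibly with the Dehn twists. An element of $\ST_4$ or $\ST_{25}$ with zero variation is therefore a scalar in $\ST_{32}$. It is also a product of reflections in at most three fixed hyperplanes of $\CC^4$, so it fixes a line and is trivial.

Finally, for $\rA_2$, the space $B_x$ is the plane of the Weierstrass coefficients, and $\Gamma_x$ is the monodromy group $\mathrm{SL}_2(\ZZ/r\ZZ)$. The normalization of this plane in the cover of level $r$ is $\Spec M_*(\Gamma(r))$.
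\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(II)]
Each $U_x$ is a quotient singularity or a normal surface. So it is Cohen--Macaulay, hence flat over $B_x$. The quotients $\CC^8/\pmmu_2$ and $\CC^4/\pmmu_3$ are singular. For $r\ge4$, the space $\Spec M_*(\Gamma(r))$ is the cone over the modular curve for a line bundle of degree $\#\mathrm{SL}_2(\ZZ/r\ZZ)/24\ge2$, so it is singular too. The other $U_x$ are smooth. Apply Lemma \ref{lem:var}.
\end{proof}

The Weyl covers in the second row of the table are also the starting point of the simultaneous semistable reduction of Casalaina-Martin and Laza \cite{CL}.

\subsection{Beyond complete intersections}\label{sect:gor}
Spin structures are defined on all Gorenstein curves, so one may ask whether Theorem \ref{thm:class}(I) holds for them. It does not. Our example is a cone over a self-associated set of points; see \cite{St} for these singularities.

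\begin{pro}\label{pro:gor}
For every $r\ge2$, there is a smoothable Gorenstein curve of genus $29$, not a local complete intersection, near which $\stV_{29}(r)\to\stV_{29}$ is finite.
\end{pro}
\begin{proof}
Let $T\subset\PP^9$ be a general canonical curve of genus $10$, and let $\Sigma$ be a general hyperplane section. The cone over $\Sigma$ is a hyperplane section of the cone over $T$, so it is Gorenstein and smoothable. Its ring $O\subset\prod_{p\in\Sigma}\CC[t_p]$ has Hilbert function $1,9,17,18,18,\dots$, so $\delta=27$. It has embedding dimension $9$ and multiplicity $18<2^8$, so it is not a complete intersection. Glue $18$ points of a smooth curve of genus $2$ into this singularity. We get a curve of genus $29$ with finitely many automorphisms, which is smoothable by Lemma \ref{lem:patch}. We count the moduli of these curves.

The pointed normalization has $21$ moduli.

The pairs $(T,\Sigma)$ have $36$ moduli, and the projective class of $\Sigma$ determines a general pair up to finitely many choices. Indeed, the deformations of $T$ in $\PP^9$ with fixed hyperplane section have tangent space $H^0(N_T(-1))$. Its dimension is $10$ plus the corank of the Wahl map \cite{Wa}, and this map is surjective for a general curve of genus $10$ \cite{CHM}. The projectivities fixing the hyperplane pointwise already account for $10$ dimensions.

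For fixed $\Sigma$, we can move the subring $O$ by changes of the parameters $t_p$. The vector fields $\sum(c_pt_p+c'_pt_p^2)\,\partial/\partial t_p$ form a space of dimension $36$. If such a field preserves $O$, then $cO_1\subset O_1$ and $c'O_1\subset O_2$. The first condition makes $c$ constant, as $\Sigma$ is in general linear position. By the residue theorem, the hyperplane $O_2\subset\CC^{18}$ has an equation with no zero coefficient. This equation defines a nondegenerate symmetric form on $\CC^{18}$, for which $O_1$ is maximal isotropic. So the second condition means that $c'\in O_1$. The orbit of $O$ thus has dimension at least $36-1-9=26$.

Altogether we have at least $21+36+26=83$ moduli. The stack $\stV_{29}(r)$ is irreducible of dimension $84$, so the preimage of our locus has dimension at most $83$. Some fibre over the locus is therefore finite.
\end{proof}

\end{document}
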